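\documentclass{article}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{problem}{Problem}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Tb}{\overline{T}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\title{Stability, instability and non-planar traveling waves\\ for a two-phase Stefan problem with radiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Demattè and Velázquez constructed traveling waves for a Stefan problem in which the solid emits and absorbs radiation and the liquid is transparent. These waves are planar solutions of a problem posed in $\R^3$, and they are the expected long time profiles near the interface. We prove that radiation can destabilize the flat interface, although the liquid is not supercooled. For every melting temperature, all sufficiently fast planar waves are nonlinearly unstable, and non-planar traveling waves bifurcate from them. For small melting temperatures we find an asymptotically sharp threshold for the temperature of the liquid. Above it the planar wave is nonlinearly stable under three-dimensional periodic perturbations. Below it the wave is unstable and non-planar waves exist. The proofs combine an analysis of the dispersion relation, maximal regularity, and an estimate for the rays which leave the solid and enter it again.
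\end{abstract}

\tableofcontents

\section{Introduction}
In this paper we ask whether a flat solidification front driven by radiative cooling remains flat. We consider the model of Demattè and Velázquez \cite{DV1,DV2}, without the planar symmetry assumed there. Both phases conduct heat, the solid is a grey medium, the liquid is transparent, and no radiation comes from outside. We write $x=(x_1,x')\in\R\times\R^2$. The solid is $\Omega(t)=\{x_1>s(t,x')\}$ and $\chi$ is its indicator function. The temperature $T$ and the frequency-integrated intensity $I(t,x,n)$ solve
\begin{equation}\label{syst}
\begin{cases}
\partial_tT=\kappa\Delta T& x_1<s,\\
\partial_tT=\Delta T-T^4+\langle I\rangle& x_1>s,\\
n\cdot\nabla I=\chi\,(T^4-I)& x\in\R^3,\ n\in\mathbb S^2,\\
I=0& x_1<\inf s,\ n_1>0,\\
T=T_M,\quad L\,\partial_ts=(1+|\nabla's|^2)(\partial_1T^+-K\partial_1T^-)& x_1=s.
\end{cases}
\end{equation}
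Here $\kappa,K,L,T_M>0$, the signs $+$ and $-$ refer to the solid and the liquid, and $\langle I\rangle$ is the average of $I$ over $\mathbb S^2$. If $\tau(x,z)$ is the length of the part of the segment $[x,z]$ lying in $\Omega$, then
\[\langle I\rangle(x)=\frac1{4\pi}\int_\Omega\frac{e^{-\tau(x,z)}}{|x-z|^2}\,T^4(z)\,dz.\]
The absorption coefficient $\alpha$ has been set to $1$ by the scaling $(t,x,T,L)\mapsto(\alpha^2t,\alpha x,\alpha^{-2/3}T,\alpha^{-2/3}L)$.

A planar traveling wave has the form $s=-ct$, $T=\Tb(x_1+ct)$. In the solid, $\Tb=f$ solves
\begin{equation}\label{wave}
f''-cf'=f^4-E*f^4\quad\text{for }y>0,\qquad f(0)=T_M,\qquad E(y)=\frac12\int_{|y|}^\infty\frac{e^{-z}}z\,dz.
\end{equation}
We use the following result \cite[Theorem 2.2, Lemma 2.1, Theorem 3.3]{DV2}. For all $c,T_M>0$ there is a solution $f\in C^{2,1/2}(\R_+)$ of \eqref{wave} such that $0<f<T_M$ on $(0,\infty)$, $|f'|\le T_M^4/c$, $q:=-f'(0)>0$, and $f$ has a limit $f_\infty>0$ at infinity. If $q\ge Lc$, it is completed to a traveling wave by
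\begin{equation}\label{liquid}
\Tb(y)=T_M+\Theta\,(1-e^{cy/\kappa})\quad\text{for }y<0,\qquad q_L:=\frac{Kc\,\Theta}\kappa=q-Lc.
\end{equation}
These solutions will be called \emph{planar waves}. The number $\Theta=\Tb(-\infty)-T_M\ge0$ is the \emph{superheat} of the liquid.

\subsection{Summary of previous results}
For the one-dimensional version of \eqref{syst}, local well-posedness, and global well-posedness for a class of data, are proved in \cite{DV1}. The planar waves are constructed in \cite{DV2}, where it is argued formally that they describe the solution near the interface as $t\to\infty$. We know of no stability theorem for them in the literature, and of no result on non-planar solutions of \eqref{syst}.

The classical multidimensional Stefan problem is locally well-posed when the temperature decreases strictly from the liquid to the solid \cite{Ha,PSS}, and stability results near equilibrium are available \cite{HNS}. The classical instability of a flat front, due to Mullins and Sekerka \cite{MS}, requires a supercooled liquid. In the engineering literature it is known that radiation can supercool a semitransparent melt, and the stability of the interface has been discussed from this point of view \cite{VBK,WYC}. The mechanism found here is different, since the liquid in \eqref{syst} does not radiate. A protrusion of the solid is surrounded by less emitting material than a flat piece, so it cools faster just below its surface and grows faster. Conduction opposes this effect.

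To pass from a dispersion relation to nonlinear statements we follow a scheme which is well known for combustion fronts \cite{ABLZ,BHL}. We use exponential weights as in \cite{Sa}, together with an unweighted bound as in \cite{GLS}. We also use the change of variables of \cite{Ha}, the good unknown of \cite{Al}, maximal regularity in the spirit of \cite{DPZ,PSS}, and the degree argument of \cite{Kr}. Two difficulties are specific to \eqref{syst}. First, the wave is not explicit, and for slow waves the stabilizing and destabilizing effects cancel at leading order. Second, a corrugated solid is not convex, so almost horizontal rays can leave it and return arbitrarily far away.

\subsection{Main results, plan of the paper and notation}
We consider perturbations which are $\ell$-periodic in $x_2$ and $x_3$. Their size is the sum of a weighted $W^2_p$ norm and the supremum norm. This size and the class of solutions are defined in Subsection \ref{s.flat}. We use the following terms for a planar wave.
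\begin{itemize}
\item It is \emph{stable} if the following holds for every $\ell>0$. Each sufficiently small perturbation generates a unique global solution, whose temperature stays uniformly as close to a translate of the wave as we prescribe. Moreover, for some $s_\infty\in\R$ and $a,\gamma>0$,
\begin{equation}\label{conv}
\|s(t,\cdot)+ct-s_\infty\|_{C^1}+\sup_xe^{-a(x_1+ct)}\big|T(t,x)-\Tb(x_1+ct-s_\infty)\big|\le Ce^{-\gamma t}.
\end{equation}
\item It is \emph{unstable} if, for some $\ell$, there is a solution defined for $t\le0$ which converges uniformly to the wave as $t\to-\infty$, whose size tends to zero along a sequence $t_j\to-\infty$, and whose interface at $t=0$ is not flat. Thus arbitrarily small perturbations develop a corrugation of a fixed amplitude.
\item It is a \emph{bifurcation point} if it is the uniform limit of traveling waves $s=\zeta_j(x_2)-c_jt$, $T=T_j(x_1+c_jt,x_2)$ with $\zeta_j$ periodic and non-constant. These waves have the same parameters $\kappa,K,L,T_M$ and the same temperature at $x_1=-\infty$, their periods converge, and $c_j\to c$.
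\end{itemize}

\begin{theorem}\label{thm.fast}
There is an absolute constant $C_0$ such that every planar wave with
\[c\ge C_0T_M^3\qquad\text{and}\qquad K\Theta<\frac{c\,T_M^4}{32(1+c)^2}\]
is unstable and is a bifurcation point. In particular, this holds for every planar wave with $c>\max\{1,128\kappa,C_0T_M^3\}$.
\end{theorem}

By \eqref{liquid}, such waves exist for every $T_M$ if $L$ is small enough. The next theorem applies to any fixed $L$ when $T_M$ is small. By the scaling above, it also applies to any fixed material when $\alpha$ is large. Let
\begin{equation}\label{thr}
\Theta_*=\frac{\Gamma_\kappa\,T_M^8}{64KL},\qquad\Gamma_\kappa=\max_{x\ge0}\Big(\tfrac32-\sqrt{\tfrac14+x^2}\Big)\Big(\tfrac12+\sqrt{\tfrac14+\kappa^2x^2}\Big).
\end{equation}
Note that $\Gamma_\kappa=1$ for $\kappa\le1$.

\begin{theorem}\label{thm.threshold}
Let $\kappa>0$ and $\theta\in(0,1)$. There is $\delta_1>0$ such that the following holds if $T_M^4\le\delta_1L$ and $LT_M^2\le\delta_1$. Every $\Theta\ge0$ is the superheat of a planar wave, and
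\begin{enumerate}
\item[(i)] every planar wave with $\Theta\ge(1+\theta)\Theta_*$ is stable;
\item[(ii)] every planar wave with $\Theta\le(1-\theta)\Theta_*$ is unstable and is a bifurcation point.
\end{enumerate}
\end{theorem}

The non-planar solutions in Theorem \ref{thm.fast} and in Theorem \ref{thm.threshold}(ii) satisfy $T\ge T_M$ in the liquid and $T<T_M$ in the solid. Both theorems follow from a criterion which holds for all values of the parameters. It involves the dispersion function $D(\lambda,k)$ defined in \eqref{D}.

\begin{theorem}\label{thm.criterion}
Consider any planar wave.
\begin{enumerate}
\item[(i)] It is stable if $\partial_\lambda D(0,0)\ne0$ and $D(\lambda,k)\ne0$ whenever $\re\lambda\ge0$, $k\ge0$ and $(\lambda,k)\ne(0,0)$.
\item[(ii)] It is unstable if $D(0,k)<0$ for some $k>0$.
\item[(iii)] It is a bifurcation point if $D(0,k)<0$ for some $k>0$ and $\partial_\lambda D(0,0)\ne0$.
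\end{enumerate}
\end{theorem}

In Section \ref{s.disp} we study $D$. In Section \ref{s.pert} we write \eqref{syst} as an evolution equation for the perturbation and estimate its linear and nonlinear parts. The theorems are proved in Section \ref{s.proofs}, and Section \ref{s.open} lists some questions which remain open.

In convolutions, functions on a half-line or half-space are extended by zero. Integrals in $y$ without limits are over $\R_+$. We write $h=-\Tb{}'$ on both half-lines and $m=4f^3$ on $\R_+$. We also use the even functions
\[H_1(y)=\int_{|y|}^\infty E,\qquad H_2(y)=\int_{|y|}^\infty H_1,\qquad P(y)=\frac12\int_{|y|}^\infty zE(z)\,dz.\]

\section{The dispersion relation of the planar waves}\label{s.disp}
\subsection{Definition and elementary properties}
Let $G(x)=\frac{e^{-|x|}}{4\pi|x|^2}=\int_1^\infty\frac{e^{-u|x|}}{4\pi|x|}\,du$. For $k\ge0$ we set $u_k=\sqrt{u^2+k^2}$ and
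\begin{equation}\label{Ek}
E_k(y)=\int_{\R^2}G(y,x')\cos(kx_2)\,dx'=\int_1^\infty\frac{e^{-u_k|y|}}{2u_k}\,du.
\end{equation}
Then $E_0=E$ and $0<E_k\le E$. Since $P(y)=\frac12\int_{\R^2}G(y,x')x_2^2\,dx'$, Taylor's formula for the cosine gives
\begin{equation}\label{EkP}
0\le E-E_k\le k^2P,\qquad|E-E_k-k^2P|\le Ck^4e^{-3|y|/4}.
\end{equation}
On $\R_+$ we define $B_k\psi=\psi-E_k*\psi$ and the formally adjoint operators
\[A_k\phi=\phi''-c\phi'-k^2\phi-B_k(m\phi),\qquad A_k^*\psi=\psi''+c\psi'-k^2\psi-mB_k\psi.\]
Differentiating \eqref{wave} we find $A_0h=T_M^4E$. In particular $h''$ has only a logarithmic singularity at $0$.

Let $\bar m=4(T_M+1)^3$. We have $\int_\R E(y)e^{by}dy=\artanh(b)/b=1+O(b^2)$. Hence we can fix $a\in(0,1/8)$ and $\beta>0$ such that
\begin{equation}\label{abeta}
ca-\kappa a^2\ge2\beta,\qquad cb-b^2-\bar m\Big(\frac{\artanh b}b-1\Big)\ge2\beta\quad\text{for }b\in\{a,2a\}.
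\end{equation}
We also fix $p>5$.

\begin{lemma}\label{l.psi}
Let $\re\lambda+k^2\ge-\beta$. There is a unique $\psi=\psi_{\lambda,k}$ with
\[A_k^*\psi=\lambda\psi,\qquad\psi(0)=1,\qquad|\psi(y)|\le e^{-2ay}.\]
It is analytic in $\lambda$ and real-analytic in $k$. If $e^{-ay}\phi\in W^2_p(\R_+)$, $\phi(0)=0$ and $(\lambda-A_k)\phi=F$, then $\phi'(0)=\int\psi F$. If moreover $F=0$, then $\phi=0$.
\end{lemma}
\begin{proof}
Let $\omega=e^{-2ay}$ and $\theta_a=\artanh(2a)/(2a)$. Given $\psi$ with $\psi/\omega$ bounded, we solve
\[(\lambda+k^2+m-\partial^2-c\partial)\hat\psi=mE_k*\psi,\qquad\hat\psi(0)=1.\]
By \eqref{abeta} we have $(\re\lambda+k^2+m-\partial^2-c\partial)\omega\ge(m\theta_a+\beta)\omega$, whereas $|mE_k*\psi|\le m\theta_a\|\psi/\omega\|_\infty\,\omega$. By Kato's inequality and the maximum principle, $\psi\mapsto\hat\psi$ is a contraction for the norm $\|\psi/\omega\|_\infty$ and preserves the unit ball. It depends analytically on the parameters, and so does its fixed point.

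The formula for $\phi'(0)$ is Green's identity. If $F=0$, then $\re\lambda\,|\phi|\le A_k|\phi|$ in the sense of distributions. We test this with $\omega$, which satisfies $A_k^*\omega\le-(k^2+2\beta)\omega$, and obtain $\int|\phi|\omega\le0$.
\end{proof}

For $\re\lambda\ge-\beta$ we define
\begin{gather}
D(\lambda,k)=L\lambda+q_L\Big(\nu_L-\frac c\kappa\Big)+D_S(\lambda,k),\qquad D_S(\lambda,k)=\int\psi_{\lambda,k}\,(\lambda h+b_k),\label{D}\\
\nu_L=\frac c{2\kappa}+\sqrt{\frac{c^2}{4\kappa^2}+k^2+\frac\lambda\kappa},\qquad b_k=k^2h+(E-E_k)*(mh)-T_M^4(E-E_k).\notag
\end{gather}
By Proposition \ref{p.lin} below, the zeros of $D(\cdot,k)$ are the growth rates of perturbations with wave number $k$. In $b_k$ the first term comes from conduction, and the last one is the radiative effect described in the introduction. Since $\nu_L-c/\kappa=(k^2+\lambda/\kappa)/\nu_L$, we have $D(0,0)=0$ and
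\begin{equation}\label{D00}
\partial_\lambda D(0,0)=L+\frac{q_L}c+\int\psi_{0,0}h,\qquad\lim_{k\to0}\frac{D(0,k)}{k^2}=K\Theta+\int\psi_{0,0}\,b,
\end{equation}
where $b=h+P*(mh)-T_M^4P$.

\begin{lemma}\label{l.infty}
For real $\lambda\ge0$ we have $D(\lambda,k)\to+\infty$ as $\lambda+k^2\to\infty$.
\end{lemma}
\begin{proof}
Let $\nu=\frac c2+\sqrt{\frac{c^2}4+\lambda+k^2}$. Since $|mB_k\psi|\le Ce^{-2ay}$, the maximum principle gives $|\psi-e^{-\nu y}|\le Ce^{-2ay}/(\lambda+k^2)$. Hence
\[D_S=(\lambda+k^2)\int e^{-\nu y}h+O(1)=(q+o(1))\sqrt{\lambda+k^2}.\]
The other terms of $D$ are non-negative.
\end{proof}

\subsection{Estimates for fast waves or small melting temperatures}
In the rest of this section we write
\[\eps=T_M^4,\qquad\delta=\frac{T_M^3}{1+c},\qquad h^0(y)=\frac\eps2\int_1^\infty\frac{e^{-uy}}{u^2(u+c)}\,du.\]
We assume that $\delta\le\delta_0$, a small absolute constant. All constants in this subsection are absolute.

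\begin{lemma}\label{l.h}
For $y>0$ we have
\begin{equation}\label{hest}
|h|\le\frac{C\eps}{1+c}e^{-y/2},\qquad|h-h^0|\le\frac{C\delta\eps}{1+c}e^{-y/2}.
\end{equation}
Moreover $f_\infty<T_M$, and $q$ depends continuously on $c$.
\end{lemma}
\begin{proof}
Since $(f^4)'=-mh$, an integration by parts in \eqref{wave} gives
\begin{equation}\label{heq}
ch-h'=B_0f^4=\eps H_1-(\sgn\cdot H_1)*(mh).
\end{equation}
As $h$ is bounded, it follows that
\[h=h^0-\mathcal H*(mh),\qquad\mathcal H(x)=\int_0^\infty e^{-cz}(\sgn\cdot H_1)(x+z)\,dz.\]
For $x>0$ we have $0<\mathcal H(x)\le e^{-x}/(1+c)$, and in all cases $\|\mathcal H\|_{L^1}\le1/c$. If $c\le1/2$, the oddness of $\sgn\cdot H_1$ gives $|\mathcal H(x)|\le C(ce^{cx}+e^x)$ for $x<0$. Therefore
\[\int_\R|\mathcal H(x)|\max\{1,e^{x/2}\}\,dx\le\frac C{1+c}.\]
So the linear map $u\mapsto\mathcal H*(mu)$ has norm at most $C\delta$, both in $L^\infty$ and for the norm $\|e^{y/2}u\|_\infty$. The Neumann series yields \eqref{hest}, and then $T_M-f_\infty=\int h>0$.

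Finally, insert $m=4(T_M-\int_0^yh)^3$ in the equation for $h$. It becomes a fixed point equation for a contraction on the set of functions satisfying the first bound in \eqref{hest}. The contraction depends continuously on $c$, and so does $q=h(0)$.
\end{proof}

Let $b_k^0=k^2h^0-\eps(E-E_k)$. From \eqref{EkP} and \eqref{hest} we obtain
\begin{equation}\label{best}
|b_k|\le C\eps k^2e^{-y/2},\qquad|b_k-b_k^0|\le C\delta\eps k^2e^{-y/2},\qquad|b_k-k^2b|\le C\eps k^4e^{-y/2}.
\end{equation}
From now on $\nu=\frac c2+\sqrt{\frac{c^2}4+k^2}$ and $\nu'=\nu-c$, so that $\nu\nu'=k^2$. The Green function of $k^2-\partial^2-c\partial$ on $\R_+$ with Dirichlet condition is
\[\mathcal R(y,z)=\frac{1-e^{-(\nu+\nu')\min\{y,z\}}}{\nu+\nu'}\cdot\begin{cases}e^{-\nu'(z-y)}&y<z,\\e^{-\nu(y-z)}&y>z.\end{cases}\]
We have $\psi_{0,k}=e^{-\nu y}-\mathcal Rg$, where $g=mB_k\psi_{0,k}\in L^1$.

\begin{lemma}\label{l.psi2}
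Let $k=0$ or $c\le1$. Then
\[\|B_k\mathcal Rg\|_{L^1}\le C\|g\|_{L^1}\le C'\delta,\qquad|\psi_{0,k}-e^{-\nu y}|\le C\delta\min\{y,1/\nu\}.\]
\end{lemma}
\begin{proof}
Let $u\in L^1(\R)$. Since $E$ is even and has mass one, Taylor's formula and \eqref{EkP} give
\[\|u-E_k*u\|_{L^1}\le C\min\{\|u\|_{L^1},\operatorname{Var}u,\operatorname{Var}u'\}+C\min\{1,k^2\}\|u\|_{L^1}.\]
The function $u=\mathcal R(\cdot,z)$ is unimodal, with $0\le u\le\min\{y,1/\nu\}$ and $k^2\|u\|_{L^1}\le1$. Its derivative is bounded by $1$, convex on $(0,z)$ and monotone on $(z,\infty)$, so $\operatorname{Var}u'\le C$. Thus $\|B_k\mathcal R(\cdot,z)\|_{L^1}\le C/(1+\nu)$. The same bound holds for $B_ke^{-\nu y}$. Therefore
\[\|g\|_{L^1}\le\frac{CT_M^3}{1+\nu}\,(1+\|g\|_{L^1})\le C\delta\,(1+\|g\|_{L^1}),\]
and the lemma follows.
\end{proof}

For slow waves and long wavelengths, the error $O(\delta)$ given by this lemma is larger than the main term of $D_S$. The next lemma shows that the contribution of order $\delta$ vanishes.

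\begin{lemma}\label{l.fine}
If $\nu\le1$, then
\[D_S(0,k)=\frac{\eps k^2}{16}\big(\nu-2c+O(\nu^2+T_M^6)\big).\]
\end{lemma}
\begin{proof}
Let $m_0=4T_M^3$ and $\omega=\nu+T_M^3$, and note that $c,k\le\nu$. By Lemma \ref{l.h},
\[m=m_0(1+O(\omega)),\qquad h=\eps H_2+O(\eps\omega e^{-y/2}).\]
We first expand $\psi=\psi_{0,k}$. We have $B_0e^{-\nu y}=H_1-(\sgn\cdot H_1)*(\nu e^{-\nu y})$. The last term is $O(\nu)$ in $L^1$, because the kernel has mean zero and $\nu e^{-\nu y}\mathbf 1_{y>0}$ has variation $2\nu$. Also $\|(B_k-B_0)e^{-\nu y}\|_{L^1}\le Ck^2/\nu\le C\nu$. Together with Lemma \ref{l.psi2}, this gives $\|g-m_0H_1\|_{L^1}\le C\omega^2$. Since $|\mathcal R(y,z)-\min\{y,z\}|\le2\nu yz$, we conclude that
\[\psi=1-\nu y-m_0Q(y)+O\big(\omega^2(1+y)^2\big),\qquad Q(y)=\int_0^\infty\min\{y,z\}H_1(z)\,dz=\int_0^yH_2.\]
Next we expand $b$. Integrating \eqref{heq} over $(y,\infty)$ gives $h=\eps H_2-H_2*(mh)-c\int_y^\infty h$. With $M=H_2-P$ and $H_2^+=H_2\mathbf 1_{y>0}$, we obtain
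\[b=\eps M-M*(mh)-c\int_y^\infty h=\eps\Big(M-m_0\,M*H_2^+-c\int_y^\infty H_2\Big)+O(\eps\omega^2e^{-y/2}).\]
By \eqref{best} it follows that
\[\frac{D_S(0,k)}{\eps k^2}=\int M-\nu\int yM-c\int yH_2-m_0\Big(\int QM+\int M*H_2^+\Big)+O(\omega^2).\]
From $\int y^jE=j!/(2j+2)$ we compute $\int H_2=\int P=\frac16$, $\int yH_2=\frac18$ and $\int yP=\frac3{16}$. Hence $\int M=0$ and $\int yM=-\frac1{16}$. Since $M$ is even and $\int M=0$,
\[\int QM+\int M*H_2^+=\int_0^\infty H_2(z)\Big(\int_z^\infty M+\int_{-z}^\infty M\Big)dz=0.\]
What remains is $\nu/16-c/8+O(\omega^2)$.
\end{proof}

\subsection{The zeros of the dispersion function}
\begin{prop}\label{p.fast}
If $\delta\le\delta_0$, then $\partial_\lambda D(0,0)>0$. Under the assumptions of Theorem \ref{thm.fast}, $D(0,k)<0$ for all small $k>0$.
\end{prop}
\begin{proof}
Lemmas \ref{l.h} and \ref{l.psi2} with $k=0$, $\nu=c$ give
\[\int\psi_{0,0}h=\frac\eps2\int_1^\infty\frac{du}{u^2(u+c)^2}+O\Big(\frac{\delta\eps}{(1+c)^2}\Big)>0.\]
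By \eqref{D00} this proves the first claim. Since $P(y)=\frac14\int_1^\infty(uy+1)u^{-3}e^{-uy}du$ for $y>0$, the same lemmas give
\[\int\psi_{0,0}\,b=\int e^{-cy}(h^0-\eps P)+O\Big(\frac{\delta\eps}{1+c}\Big)=-\frac{\eps c}4\int_1^\infty\frac{du}{u^3(u+c)^2}+O\Big(\frac{\eps T_M^3}{(1+c)^2}\Big).\]
The main term is at most $-\eps c/(16(1+c)^2)$. If $c\ge C_0T_M^3$ with $C_0$ large, then $\delta\le\delta_0$ and the sum is at most $-\eps c/(32(1+c)^2)$. Now \eqref{D00} gives the second claim. Finally, $K\Theta\le\kappa q/c\le\kappa\eps/c^2$, so the condition on $\Theta$ holds automatically for $c>\max\{1,128\kappa\}$.
\end{proof}

The next lemma excludes oscillatory instabilities.

\begin{lemma}\label{l.exchange}
There is an absolute constant $C_1$ with the following property. If $\delta\le\delta_0$, $L\ge C_1\eps$ and $D(0,k)\ge0$, then $D(\lambda,k)\ne0$ for $\re\lambda\ge0$, $\lambda\ne0$.
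\end{lemma}
\begin{proof}
The function $D_S(\cdot,k)$ is analytic for $\re\lambda\ge-k^2$. There $|\psi|\le1$, so $|D_S|\le C\eps(|\lambda|+k^2)$. Hence $|D_S(\lambda,k)-D_S(0,k)|\le C\eps|\lambda|$ for $\re\lambda\ge0$. This is immediate if $|\lambda|\ge k^2/2$, and otherwise it follows from Cauchy's estimate on the disc of radius $k^2$. Thus
\[\frac{D(\lambda,k)}\lambda=\frac{D(0,k)}\lambda+q_L\frac{\nu_L(\lambda)-\nu_L(0)}\lambda+L+O(\eps).\]
The first term on the right has non-negative real part. So does the second, since the quotient is the reciprocal of $\kappa$ times a sum of two principal square roots. Therefore $\re(D/\lambda)>0$.
\end{proof}

\begin{prop}\label{p.thr}
Under the assumptions of Theorem \ref{thm.threshold}, every $\Theta\ge0$ is attained. If $\Theta\ge(1+\theta)\Theta_*$, then $D(0,k)>0$ for all $k>0$. If $\Theta\le(1-\theta)\Theta_*$, then $D(0,k)<0$ for some $k>0$.
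\end{prop}
\begin{proof}
We write $o(1)$ for quantities which tend to zero with $\delta_1$, for fixed $\kappa$. Let $c_*=\eps/(4L)$. The assumptions say that $c_*=o(1)$ and $T_M^6=o(c_*)$. By Lemma \ref{l.h}, $\frac\kappa K(q/c-L)$ is continuous in $c$, tends to $\infty$ as $c\to0$, and is negative for large $c$. This proves the first claim. For a planar wave, the same lemma and \eqref{liquid} give
\begin{equation}\label{cq}
c\,(L+K\Theta/\kappa)=q=\frac\eps4(1+o(1)),\qquad\text{and so}\qquad c\le c_*(1+o(1)).
\end{equation}
We fix a small absolute constant $k_0$ such that, for $k\le k_0$ and $c$ small, the term $O(\nu^2)$ in Lemma \ref{l.fine} is at most $\nu/10$.

Let first $k\ge k_0$. By Lemma \ref{l.psi2} and \eqref{best},
\[D_S(0,k)=\int e^{-\nu y}b_k^0+O(\delta\eps k).\]
Setting $c=0$ in $\nu$ and in $h^0$ changes the integral by $O(c\eps k)$. For $c=0$ it can be computed from \eqref{Ek}. Using $\frac1{u_k(u_k+k)}=\frac1{u^2}-\frac k{u^2u_k}$, we find
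\[D_S(0,k)=\frac{\eps k}2\Big(\int_1^\infty\frac1{u^2}\Big(\frac1u-\frac1{u_k}\Big)du+o(1)\Big)>0.\]
If $k\le k_0$ and $\nu\ge3c_*$, then $D_S(0,k)>0$ by Lemma \ref{l.fine}. In both cases $D(0,k)>0$.

It remains to consider $\nu\le3c_*$. In this range
\[\frac{D(0,k)}{k^2}=\frac{q_L}{\nu_L}+\frac\eps{16}\big(\nu-2c+o(c_*)\big),\qquad\nu_L\le C_\kappa c_*.\]
If $K\Theta\ge\eps$, then \eqref{cq} gives $q_L\ge\eps c_*/C_\kappa$. The first term is then at least $\eps/C_\kappa^2$, and $D(0,k)>0$. If $K\Theta\le\eps$, then $c=c_*(1+o(1))$. The ratio $x=k/c$ is bounded and
\[\frac{D(0,k)}{k^2}=\frac{K\Theta}{\frac12+\sqrt{\frac14+\kappa^2x^2}}-\frac{\eps c_*}{16}\Big(\frac32-\sqrt{\frac14+x^2}+o(1)\Big).\]
Since $K\Theta_*=\Gamma_\kappa\eps c_*/16=o(\eps)$, both claims follow from the definition of $\Gamma_\kappa$.
\end{proof}

\section{Three-dimensional perturbations of the planar waves}\label{s.pert}
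In this section the planar wave is arbitrary. Constants may depend on it, on $p$, and on the period $\ell$. We write $\T=(\R/\ell\mathbb Z)^2$ and $\rho=e^{-ay_1}$.

\subsection{Reduction to a fixed domain}\label{s.flat}
We replace $x_1$ by $x_1+ct+\int_0^t\sigma$, where the correction $\sigma(t)$ of the speed is at our disposal. Then $\partial_t$ becomes $\partial_t+(c+\sigma)\partial_1$, and the interface becomes $\zeta=s+ct+\int_0^t\sigma$. Let $\chi_0\in C_c^\infty(-1,1)$ be equal to $1$ near $0$, and let
\[Z=\chi_0(y_1)\,e^{y_1^2(\Delta'-1)}\zeta.\]
This extension maps $W_p^{j-1/p}(\T)$ boundedly into $W^j_p(\R\times\T)$ for $j=1,2$. For small $\zeta$ we define
\[\Phi(y)=(y_1+Z,y'),\qquad v=T\circ\Phi-\Tb,\qquad\phi=v+hZ,\qquad U=(\phi,\zeta).\]
The condition $T=T_M$ on the interface becomes $\phi^\pm=h(0^\pm)\zeta$ at $y_1=0$. Accordingly we set
\begin{align*}
X_0&=\{U:\ \rho\phi\in L^p(\R\times\T),\ \zeta\in W_p^{1-1/p}(\T)\},\\
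X_1&=\{U:\ \rho\phi\in W^2_p(\R_\pm\times\T),\ \zeta\in W_p^{2-1/p}(\T),\ \phi^\pm=h(0^\pm)\zeta\}.
\end{align*}
The \emph{size} of a perturbation is $\|U\|_{X_1}+\|\phi\|_\infty$. \emph{Solutions} have bounded temperature, and $U$ belongs locally in time to $W^1_p(X_0)\cap L^p(X_1)$. This class does not depend on the choice of a small $\sigma\in L^p$, since the changes of variables preserve parabolic $W_p^{1,2}$ regularity.

On $J=\R_\pm$ and for $\gamma\ge0$, we denote by $\mathbb E_\gamma$ and $\mathbb F_\gamma$ the spaces of functions which belong to $W^1_p(J;X_0)\cap L^p(J;X_1)$ and to $L^p(J;X_0)$, respectively, after multiplication by $e^{\gamma|t|}$. Since $p>5$, the trace theorem in time (see \cite[Chapter 3]{PS}) and Sobolev's embedding give
\begin{equation}\label{emb}
\sup_te^{\gamma|t|}\big(\|\rho v\|_{W^{1,\infty}}+\|\rho v\|_{W^1_p}+\|Z\|_{W^{1,\infty}}\big)\le C\|U\|_{\mathbb E_\gamma}.
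\end{equation}

We now compute the equation for $U$. For $j\in\{t,1,2,3\}$,
\begin{equation}\label{chain}
(\partial_jT)\circ\Phi=\partial_j(\Tb+v)-\frac{\partial_jZ}{1+\partial_1Z}\,\partial_1(\Tb+v).
\end{equation}
Hence, for each derivative $\partial$ occurring in \eqref{syst}, $(\partial T)\circ\Phi$ equals $\partial\Tb+Z\,\partial\Tb{}'+\partial\phi$ to first order.

For the radiation we write $w=T^4$ and $\tilde w=w\circ\Phi$, and we split
\[\langle I\rangle=G*(\chi w)+\mathcal S.\]
The first term is the average of the solution $I^\flat$ of $n\cdot\nabla I^\flat=\chi w-I^\flat$, in which the liquid absorbs. The remainder $\mathcal S=\langle I-I^\flat\rangle$ is the radiation which has crossed the liquid. In the solid it vanishes when the interface is flat. We have
\begin{equation}\label{Gpart}
(G*(\chi w))\circ\Phi(y)=\int_{z_1>0}G\big(y-z+(Z(y)-Z(z))e_1\big)\,(1+\partial_1Z(z))\,\tilde w(z)\,dz.
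\end{equation}
We insert $\tilde w=f^4+(f^4)'Z+m\phi+\dots$ and integrate the term $\partial_{z_1}[G(y-z)(Z(z)-Z(y))f^4(z_1)]$. This shows that, to first order, \eqref{Gpart} equals
\[E*f^4+Z\,(E*f^4)'+G*(m\phi)-T_M^4\,G*(\zeta\delta_{y_1=0}).\]
In each phase, the terms proportional to $Z$ add up to $Z$ times the derivative of the equation for $\Tb$, so they cancel. Therefore \eqref{syst} takes the form
\begin{equation}\label{abs}
\partial_tU=\A U+\sigma U_T+\N(U,\sigma),\qquad U_T=(h,1)\in X_1.
\end{equation}
The components of $\A U$ in the liquid, in the solid and on the interface are
\begin{gather*}
\kappa\Delta\phi-c\partial_1\phi,\qquad\Delta\phi-c\partial_1\phi-m\phi+G*(m\phi)-T_M^4\,G*(\zeta\delta_{y_1=0}),\\
L^{-1}\big[(\partial_1\phi-h'\zeta)^+-K(\partial_1\phi-h'\zeta)^-\big].
\end{gather*}
The term $\N$ contains $\mathcal S\circ\Phi$ and all remainders of the expansions above, some of which involve $\partial_tZ$. Note that $\A U_T=0$ and $\N(0,0)=0$.

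\subsection{The linearized operator}
\begin{prop}\label{p.lin}
The operator $\A$ with domain $X_1$ generates an analytic semigroup on $X_0$, and the following holds.
\begin{enumerate}
\item[(i)] If the line $\re\lambda=\gamma$ contains no spectrum, then $\partial_t-\A$ is an isomorphism from $e^{\gamma t}\big(W^1_p(\R;X_0)\cap L^p(\R;X_1)\big)$ onto $e^{\gamma t}L^p(\R;X_0)$.
\item[(ii)] Let $\re\lambda>-\beta$. Then $\lambda-\A$ is Fredholm of index zero. For each $\xi\in\frac{2\pi}\ell\mathbb Z^2$ there is exactly one $U=(\phi(y_1),1)e^{i\xi\cdot y'}\in X_1$ for which the first component of $(\lambda-\A)U$ vanishes, and
\[(\lambda-\A)U=\big(0,L^{-1}D(\lambda,|\xi|)\big)e^{i\xi\cdot y'}.\]
The spectrum in $\re\lambda>-\beta$ is discrete and consists of the zeros of the functions $D(\cdot,|\xi|)$.
\item[(iii)] If $\partial_\lambda D(0,0)\ne0$, then $U_T\notin\A X_1$.
\end{enumerate}
\end{prop}
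\begin{proof}
We conjugate with $\rho$ and first keep only the principal part
\[\A_0U=\big(\kappa\Delta\phi,\ \Delta\phi,\ L^{-1}(\partial_1\phi^+-K\partial_1\phi^-)\big).\]
We claim that, for $\omega\ge1$, the equation $(\partial_t+\omega-\A_0)U=F$ on $\R$ has a unique solution, and that
\begin{equation}\label{mr}
\omega\|U\|_{L^p(X_0)}+\|\partial_tU\|_{L^p(X_0)}+\|U\|_{L^p(X_1)}\le C\|F\|_{L^p(X_0)}
\end{equation}
with $C$ independent of $\omega$. The corresponding estimate for the heat equation in a half-space with zero Dirichlet data is classical. Subtracting these Dirichlet solutions, we may assume that $F=(0,g/L)$ with $g\in L^p(W_p^{1-1/p})$. After a Fourier transform in $(t,y')$ the problem becomes $S\hat\zeta=\hat g$, where
\[S=L\lambda+q\sqrt{\lambda+|\xi|^2}+q_L\sqrt{\lambda/\kappa+|\xi|^2},\qquad\lambda=\omega+i\tau.\]
The three terms lie in the same closed quadrant and $q>0$, so $|S|\ge C^{-1}(|\lambda|+|\xi|)$. Any product of the operators $\tau\partial_\tau$ and $\xi_j\partial_{\xi_j}$, applied to $S$, gives a function bounded by $C(|\lambda|+|\xi|)$. By the Marcinkiewicz multiplier theorem and transference to the torus, $\omega/S$, $\tau/S$ and $\xi_j/S$ are uniformly bounded multipliers on $L^p(\R\times\T)$. They commute with $\nabla'$, so they are also bounded on $L^p(W_p^{1-1/p})$. This is the part of \eqref{mr} concerning $\zeta$. We then lift the boundary values by $h(0^\pm)Z$ and use the Dirichlet estimate again to obtain \eqref{mr}.

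The same computation with $\lambda$ as a parameter gives the resolvent estimate for $\re\lambda\ge1$. The terms of $\A-\A_0$ are of first order in $\phi$ or bounded on $X_0$. In particular $|G*(\zeta\delta_{y_1=0})|\le E(y_1)\|\zeta\|_\infty$, and $E\in L^p$. They can be absorbed when $\omega$ is large. So $\A$ generates an analytic semigroup and satisfies \eqref{mr} for large $\omega$.

To prove (i), we multiply by $e^{-\gamma t}$ and solve $(\partial_t+\gamma-\A)V=F$. We write $V=V_1+V_2$, where $(\partial_t+\omega-\A)V_1=F$ and $(\partial_t+\gamma-\A)V_2=(\omega-\gamma)V_1$. The semigroup of $\A-\gamma$ has an exponential dichotomy. Convolution with its Green function is bounded on $L^p(X_1)$, which gives $V_2$. The dichotomy also gives uniqueness.

We turn to (ii), and first show that the Dirichlet problems in both phases are uniquely solvable. Replace $m$ by the constant $m_\infty=4f_\infty^3$ and conjugate with $\rho$. The operator in the solid becomes
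\[\Delta+(2a-c)\partial_1+a^2-ca-m_\infty+m_\infty(\rho G)*,\qquad\|\rho G\|_{L^1}=\artanh(a)/a.\]
The first two terms generate a contraction semigroup on $L^p$. By \eqref{abeta}, the resolvent of the whole operator therefore exists for $\re\lambda>-\beta$. The liquid is treated in the same way. Since $m\to m_\infty$, restoring $m$ is a relatively compact perturbation, so the Dirichlet problem in the solid has index zero. It is injective, by Lemma \ref{l.psi} applied to each Fourier coefficient. Hence it is uniquely solvable.

We can thus solve the equations in the two phases for $\phi=\phi_\lambda[\zeta]$. This reduces $\lambda-\A$ to an operator $\mathcal D(\lambda):W_p^{2-1/p}\to W_p^{1-1/p}$, which is invertible for a large $\lambda_0$. The difference $\phi_\lambda[\zeta]-\phi_{\lambda_0}[\zeta]$ vanishes at $y_1=0$. By the equation and Rellich's theorem, this difference and its Laplacian depend compactly on $\zeta$ in $L^p(\{0<|y_1|<1\})$. The local elliptic estimate at the boundary then shows that $\mathcal D(\lambda)-\mathcal D(\lambda_0)$ is compact. This gives the Fredholm property, and discreteness follows from the analytic Fredholm theorem.

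Now let $\zeta=e^{i\xi\cdot y'}$ and $k=|\xi|$. In the liquid, $\phi=(q_L/K)e^{\nu_Ly}$ and $h=(q_L/K)e^{cy/\kappa}$. Hence $K(\phi-h)'(0^-)=q_L(\nu_L-c/\kappa)$. In the solid, $(\lambda-A_k)\phi=-T_M^4E_k$. Since $A_0h=T_M^4E$, we get
\[(\lambda-A_k)(\phi-h)=-(\lambda h+b_k),\qquad(\phi-h)(0)=0.\]
Lemma \ref{l.psi} gives $(\phi-h)'(0^+)=-D_S$. This proves the formula in (ii). The description of the spectrum follows by taking Fourier coefficients of an eigenfunction.

For (iii), suppose that $\A U=U_T$. Averaging over $\T$ and subtracting a multiple of $U_T$, we may assume that $U=(\phi(y_1),0)$. In the solid $A_0\phi=h$, so $\phi'(0^+)=-\int\psi_{0,0}h$. Integrating $\kappa\phi''-c\phi'=h$ over $\R_-$ gives $K\phi'(0^-)=q_L/c$. The equation on the interface then says $\partial_\lambda D(0,0)=0$, by \eqref{D00}.
\end{proof}

\subsection{The radiation which re-enters the solid}
The optical depth $\tau(x,z)$ is not a Lipschitz function of the interface, and $e^{-\tau}$ need not decay along almost horizontal rays. Nevertheless, $\mathcal S$ has a small Lipschitz constant in $L^p$.

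\begin{lemma}\label{l.reentry}
Let $\eta$ be small. For $i=1,2$ let $\|Z_i\|_{W^{1,\infty}}\le\eta$ and $\|\rho\tilde w_i\|_{W^{1,\infty}}\le C$. Then
\[\|\mathcal S_1\circ\Phi_1-\mathcal S_2\circ\Phi_2\|_{L^p(\R_+\times\T)}\le C\eta^{1/p}d,\qquad d=\|Z_1-Z_2\|_\infty+\|\rho(\tilde w_1-\tilde w_2)\|_\infty.\]
\end{lemma}
\begin{proof}
A ray with $|n_1|>\eta$ crosses the interface only once, so $I=I^\flat$ in the solid for such directions. We therefore consider only $|n_1|\le\eta$.

\emph{A pointwise estimate.} Fix $y$ and let $x=\Phi_2(y)$. We translate the first configuration by $(Z_2(y)-Z_1(y))e_1$, so that both are evaluated at $x$. Let $d_0=\|Z_1-Z_2\|_\infty$. After the translation, the two solids differ only inside the layer
\[\Lambda=\{|z_1-\zeta_2(z')|\le2d_0\}\subset\{|z_1|\le5\eta\},\]
which does not depend on $y$. On the intersection of the solids, $|w_1-w_2|\le Cd\,e^{az_1}$.

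Consider a ray which starts below the level $z_1=5\eta$. Its part above that level lies in the solid, so $z_1\le5\eta+\eta\tau$ along it. Consequently $\int e^{-\tau}\chi e^{az_1}dr\le C$, and the intensities below that level are bounded. We apply Duhamel's formula to
\[n\cdot\nabla(I_2-I_1)+\chi_2(I_2-I_1)=\chi_2w_2-\chi_1w_1-(\chi_2-\chi_1)I_1.\]
For $x_1\le5\eta$ this gives
\[|I_2-I_1|(x,n)\le Cd+C\,\mathcal V(x,n),\qquad\mathcal V(x,n)=\int_0^\infty e^{-\tau_2(x,x-rn)}\mathbf 1_\Lambda(x-rn)\,dr.\]
The same bound holds for $I_2^\flat-I_1^\flat$, because $e^{-r}\le e^{-\tau_2}$. For $x_1>5\eta$, the difference $I_i-I_i^\flat$ vanishes if $n_1<0$. If $n_1>0$, it equals $e^{-(x_1-5\eta)/n_1}$ times its value at the point where the ray meets $z_1=5\eta$. Integrating in $n$, we obtain for all $y$
\[|\mathcal S_1\circ\Phi_1-\mathcal S_2\circ\Phi_2|(y)\le C\eta d\,e^{-x_1}+CV(x),\qquad V(x)=\int_{|n_1|\le\eta}\mathcal V(x,n)\,dn.\]

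\emph{The $L^p$ norm of $V$.} We write $V=\sum_{j\in\mathbb Z}V_j$, where $V_j$ is the contribution of $2^j\le r<2^{j+1}$. A ball of radius $r$ meets $\Lambda$ in a volume at most $4\pi d_0r^2$. Hence $\|V_j\|_\infty\le Cd$. By Fubini's theorem and periodicity, over one period cell,
\[\int_{\Omega_2}V_j=\int_\Lambda dz\int_{|n_1|\le\eta}dn\int_{2^j}^{2^{j+1}}\chi_2(z+rn)\,e^{-\tau_2(z,z+rn)}\,dr.\]
The inner integral is at most $\min\{1,2^j\}$. Let $j\ge0$ and $|n_1|\ge20\eta2^{-j}$. For $r\ge2^{j-1}$ the ray is outside the slab $|z_1|<5\eta$. Either it is in the liquid, and the inner integral vanishes, or it is in the solid, and $\tau_2\ge r/2$ for $r\ge2^j$. For these directions the inner integral is therefore at most $2\exp(-2^{j-1})$. The other directions have measure at most $C\eta2^{-j}$. Altogether
\[\|V_j\|_{L^1(\Omega_2)}\le Cd\,\eta\,2^{-|j|}.\]
By interpolation $\|V_j\|_{L^p(\Omega_2)}\le Cd\,(\eta2^{-|j|})^{1/p}$, and we sum over $j$.
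\end{proof}

\subsection{The nonlinear terms and the region far from the interface}
The weight $\rho$ allows perturbations to grow as $y_1\to\infty$. We therefore truncate the emission in that region, and show afterwards that the truncation is never active.

Given a small $\eta>0$, choose $R=R(\eta)\ge2$ such that $e^{-R}\le\eta$ and $|f-f_\infty|\le\eta/4$ on $[R,\infty)$. Let $W\in C^1(\R)$ be equal to $T^4$ for $|T-f_\infty|\le\eta$ and affine on the two remaining half-lines. Then $C^{-1}\le W'\le\bar m$. For $y_1>R$ we replace $T^4$ by $w=W(T)$, both in the heat equation and in the transfer equation. We call $\N_\eta$ the resulting nonlinearity in \eqref{abs}. The operator $\A$ does not change.

\begin{prop}\label{p.nonlin}
Let $\|(U,\sigma)\|=\|U\|_{\mathbb E_\gamma}+\|e^{\gamma|t|}\sigma\|_{L^p}$. There are $r_\eta>0$ and a constant $C$ independent of $\eta$ such that, on the ball $\|(U,\sigma)\|\le r_\eta$, we have $|v|\le\eta/4$ for $y_1\le3R$ and
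\[\|\N_\eta(U_1,\sigma_1)-\N_\eta(U_2,\sigma_2)\|_{\mathbb F_\gamma}\le C\eta^{1/p}\|(U_1-U_2,\sigma_1-\sigma_2)\|.\]
The same holds for time-independent $(U,\sigma)$, with the norms of $X_1\times\R$ and $X_0$.
\end{prop}
\begin{proof}
By \eqref{emb} we can choose $r_\eta\le\eta$ such that the bound on $v$ holds and $\|Z\|_{W^{1,\infty}}\le\eta$. There are four kinds of terms.

The remainders coming from \eqref{chain} in the two phases are smooth functions of $(\nabla Z,\nabla v)$ and affine in $(\nabla^2Z,\nabla^2v,\partial_tZ,\sigma)$. Their coefficients depend on $\Tb{}'$ and $\Tb{}''$ and are bounded, and they vanish to second order at zero. They are supported in $|y_1|\le1$, except for $\sigma\partial_1v$. In each product we estimate the factor of highest order, or $\sigma$, in $L^p$ in time, and the other factors by \eqref{emb}. This gives a Lipschitz constant $Cr_\eta$.

The remainder in the Stefan condition is the trace of a smooth function of $(\nabla Z,\nabla v)$ which vanishes to second order. We estimate this function in $W^1_p(\{0<|y_1|<1\})$ in the same way, and take the trace.

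For the emission we have, at every point of the solid,
\begin{equation}\label{wlip}
|\tilde w_1-\tilde w_2-m(v_1-v_2)|\le C\eta\,|v_1-v_2|.
\end{equation}
For $y_1\le R$ this holds because $|v_i|\le\eta$. For $y_1>R$ it holds because $|W'-m|\le C\eta$. Next consider the kernel in \eqref{Gpart}. Since $|Z(y)-Z(z)|\le\|\nabla Z\|_\infty|y-z|$, this kernel and its first two derivatives with respect to $Z\in W^{1,\infty}$ are bounded by $C|y-z|^{-2}e^{-|y-z|/2}$. So \eqref{Gpart} is a $C^2$ function of $(Z,\rho\tilde w)\in W^{1,\infty}\times L^p$, with values in the weighted $L^p$ space. Its remainder therefore has Lipschitz constant $C\eta$.

Finally, $\mathcal S\circ\Phi$ is estimated by Lemma \ref{l.reentry} at each time.
\end{proof}

\begin{lemma}\label{l.far}
Let $\eta$ be small, and let $(U,\sigma)$ solve the truncated problem in the ball of Proposition \ref{p.nonlin}. Assume one of the following:
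\begin{enumerate}
\item[(a)] $J=\R_+$, and $|\phi|\le\eta/2$ at $t=0$;
\item[(b)] $J=\R_-$ and $\sigma=0$;
\item[(c)] the solution is independent of time.
\end{enumerate}
Then $|T-f_\infty|\le\eta$ for $x_1\ge R$. In particular $(T,s)$ solves \eqref{syst} and $|v|\le2\eta$.
\end{lemma}
\begin{proof}
We prove the upper bound, since the lower bound is symmetric. Let $T_*=f_\infty+\eta$, and set
\[u=(T-T_*)_+\mathbf 1_{x_1>R},\qquad F=(W(T)-T_*^4)_+\mathbf 1_{x_1>R}\le\bar m\,u.\]
In the slab $R\le x_1\le3R$ we have $T\le T_*-\eta/2$, so both functions vanish there. The intensity entering the half-space $\{x_1>R\}$ is bounded. For $x_1>3R$ we therefore have
\[\langle I\rangle-T_*^4\le G*F+CH_1(x_1-R)-C^{-1}\eta\,\big(H_1(x_1-3R)-H_1(x_1-R)\big)\le G*F.\]
In the last step we used $H_1(y+2R)\le e^{-2R}H_1(y)\le\eta^2H_1(y)$ for $y\ge0$. By Kato's inequality,
\[\partial_tu+(c+\sigma)\partial_1u-\Delta u+F\le G*F\qquad\text{in }\R\times\T.\]
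We test this with $e^{-2ax_1}$ and use \eqref{abeta}. The integral $Y(t)=\int ue^{-2ax_1}dx$ then satisfies $Y'\le(-2\beta+2a|\sigma|)Y$. In case (a), $Y(0)=0$. In case (b), $Y$ is bounded as $t\to-\infty$. In case (c), $Y'=0$ and $\sigma$ is small. In all cases $Y\equiv0$.
\end{proof}

\section{Stability, instability and existence of non-planar waves}\label{s.proofs}
In this section we prove Theorem \ref{thm.criterion}. Each part is an application of Banach's fixed point theorem. The linear estimates do not depend on $\eta$, so Proposition \ref{p.nonlin} gives a contraction when $\eta$ is small.

\subsection{Stability}
\begin{proof}[Proof of Theorem \ref{thm.criterion}(i)]
Fix $\ell$. By Proposition \ref{p.lin}, $0$ is an algebraically simple eigenvalue with eigenvector $U_T$. Since $\A$ is sectorial, the rest of the spectrum lies in $\re\lambda<-\gamma$ for some $\gamma\in(0,1)$. Let $\Pi$ be the spectral projection onto $\R U_T$. Given $U_0\in X_1$ and $F\in\mathbb F_\gamma$ on $\R_+$, we solve
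\[\partial_tU-\A U-\sigma U_T=F,\qquad U(0)=U_0,\]
as follows. We set $\Pi U=e^{-t}\Pi U_0$ and $\sigma U_T=-e^{-t}\Pi U_0-\Pi F$. The component $(1-\Pi)U$ is given by Duhamel's formula. Proposition \ref{p.lin}(i) on the line $\re\lambda=-\gamma$ yields
\[\|(U,\sigma)\|\le C\big(\|U_0\|_{X_1}+\|F\|_{\mathbb F_\gamma}\big).\]
Hence, for any small $\eta$ and all sufficiently small $U_0$, the truncated problem has a solution with $\|(U,\sigma)\|\le C\|U_0\|_{X_1}$. If also $\|\phi_0\|_\infty\le\eta/2$, Lemma \ref{l.far} shows that it solves \eqref{syst} and that $|v|\le2\eta$. Estimate \eqref{conv} follows from \eqref{emb}, with $s_\infty=-\int_0^\infty\sigma$.

For uniqueness, consider a second solution which agrees with this one at a time $t_0$, and write it in the same frame. On a short interval $[t_0,t_0+t_1]$ the estimates in the proof of Proposition \ref{p.nonlin} apply to the difference. The only exception is \eqref{wlip}, which now holds with $C$ in place of $C\eta$. Since the difference vanishes at $t_0$, the corresponding term gains a factor $t_1^{1/p}$. So the two solutions coincide for $t_1$ small, and by continuation for all times.
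\end{proof}

\subsection{Instability}
\begin{proof}[Proof of Theorem \ref{thm.criterion}(ii)]
Let $D(0,k)<0$ and $\ell=2\pi/k$. By Lemma \ref{l.infty} there is $\lambda_1>0$ with $D(\lambda_1,k)=0$. The corresponding eigenvector is $U_*=(\phi_*(y_1),1)\cos(ky_2)$. We choose $\gamma\in(0,\lambda_1)$ such that the line $\re\lambda=\gamma$ contains no spectrum. Extending by zero and using Proposition \ref{p.lin}(i), we obtain a bounded right inverse $\mathcal G:\mathbb F_\gamma\to\mathbb E_\gamma$ of $\partial_t-\A$ on $\R_-$. For small $\eta$, and then small $r>0$, the equation
\[U=re^{\lambda_1t}U_*+\mathcal G\,\N_\eta(U,0)\]
has a solution with $\|U-re^{\lambda_1t}U_*\|_{\mathbb E_\gamma}\le C\eta^{1/p}r$. By Lemma \ref{l.far} it solves \eqref{syst}. By \eqref{emb} we have $\|\zeta(0)-r\cos(ky_2)\|_\infty\le r/2$ if $\eta$ is small, so the interface is not flat at $t=0$.

The norm of $U$ in $\mathbb E_\gamma$ over $(-\infty,t_0)$ tends to zero as $t_0\to-\infty$. The proof of Lemma \ref{l.far} can therefore be repeated on $(-\infty,t_0)$ with any $\eta'<\eta$ and with $R(\eta')$, provided that $t_0$ is negative enough. Thus $\|v(t)\|_\infty\to0$ as $t\to-\infty$. Since $U\in L^p(\R_-;X_1)$, the size of $U$ tends to zero along a sequence.
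\end{proof}

\subsection{Non-planar traveling waves}
\begin{proof}[Proof of Theorem \ref{thm.criterion}(iii)]
The function $D(0,\cdot)$ is real-analytic, and it is positive for large $k$ by Lemma \ref{l.infty}. Hence its positive zeros are isolated, and
\[k_*=\sup\{k>0:\ D(0,k)<0\}\]
is one of them. The set $\mathcal M=\{j\in\mathbb N,\ j\ge1:\ D(0,jk_*)=0\}$ is finite and contains $1$. We can choose $k_-<k_*<k_+$, arbitrarily close to $k_*$, such that $D(0,k_-)<0$ and all other numbers $D(0,jk_\pm)$ with $j\in\mathcal M$ are positive.

For $k\in[k_-,k_+]$ we take $\ell=2\pi/k$ and rescale $y'$ so that the period is $2\pi$. We restrict to functions which are even in $y_2$ and independent of $y_3$. The problem preserves this class. The rescaled operator $\A^k:X_1\to X_0$ is continuous in $k$. For fixed $(U,\sigma)$, so is $\N_\eta^k(U,\sigma)$, by dominated convergence. Here we use that the rescaling does not change the fraction of a segment which lies in the solid. All previous estimates are uniform in $k$.

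Let $\hat\zeta_j$ be the cosine coefficients of $\zeta$. Given $z\in\R^{\mathcal M}$, we look for $(U,\sigma,\mu)\in X_1\times\R\times\R^{\mathcal M}$ such that
\begin{equation}\label{LS}
\begin{gathered}
\A^kU+\sigma U_T+\Big(0,\sum_{j\in\mathcal M}\mu_j\cos(jy_2)\Big)=-\N_\eta^k(U,\sigma),\\
\hat\zeta_0=0,\qquad\hat\zeta_j=z_j\quad\text{for }j\in\mathcal M.
\end{gathered}
\end{equation}
The linear part has index zero, since we have added as many unknowns as constraints. At $k=k_*$ it is injective, as one checks for each Fourier mode:
\begin{itemize}
\item for $j=0$, Proposition \ref{p.lin}(iii) gives $\sigma=0$, and then $\hat\zeta_0=0$ gives $\hat\phi_0=0$;
\item for $j\in\mathcal M$, the constraint $\hat\zeta_j=0$ gives $\hat\phi_j=0$, and then $\mu_j=0$;
\item for the remaining $j$ we have $D(0,jk_*)\ne0$.
\end{itemize}
So the linear part is uniformly invertible for $k$ near $k_*$. For small $\eta$ and small $z$, the system \eqref{LS} has a unique small solution. It is continuous in $(z,k)$ and has norm at most $C|z|$. By Proposition \ref{p.lin}(ii),
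\[\mu_j(z,k)=L^{-1}D(0,jk)\,z_j+O(\eta^{1/p}|z|).\]
Having fixed $k_\pm$, we take $\eta$ small. On every small sphere $|z|=r$, the maps $\mu(\cdot,k_\pm)$ are then homotopic, without zeros, to their linear parts. Their Brouwer degrees are therefore $+1$ at $k_+$ and $-1$ at $k_-$. By homotopy invariance, $\mu(z,k)=0$ for some $|z|=r$ and some $k\in(k_-,k_+)$.

By Lemma \ref{l.far}, this is a traveling wave of \eqref{syst} with speed $c+\sigma$ and $|v|\le2\eta$. Its interface is not flat, because $z\ne0$. Its temperature tends to $T_M+\Theta$ as $x_1\to-\infty$, because $\rho v$ is bounded. Letting $k_\pm\to k_*$ and $\eta,r\to0$ gives the required sequence.
\end{proof}

\subsection{Conclusion of the proofs}
\begin{proof}[Proof of Theorems \ref{thm.fast} and \ref{thm.threshold}]
In both cases $\delta\le\delta_0$, so $\partial_\lambda D(0,0)>0$ by Proposition \ref{p.fast}. Theorem \ref{thm.fast} follows from Proposition \ref{p.fast} and Theorem \ref{thm.criterion}(ii),(iii). Theorem \ref{thm.threshold}(ii) follows in the same way from Proposition \ref{p.thr}. In case (i) of that theorem we have $D(0,k)>0$ for all $k>0$, and $L\ge C_1\eps$. By Lemma \ref{l.exchange}, the assumptions of Theorem \ref{thm.criterion}(i) hold.

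It remains to check that the non-planar solutions respect the phases. They are uniformly close to $\Tb$, and $C^1$-close to it on each side of the interface. We have $f'(0)<0$, $f<T_M$ on $(0,\infty)$, and $f_\infty<T_M$ by Lemma \ref{l.h}. Hence $T<T_M$ in the solid. If $\Theta>0$, the same argument gives $T>T_M$ in the liquid. If $\Theta=0$, the fixed point maps preserve the subspace in which $\phi=0$ for $y_1<0$, so $T\equiv T_M$ in the liquid.
\end{proof}

\section{The long time behavior in three dimensions: open problems}\label{s.open}
In the regime of Theorem \ref{thm.threshold}, Lemma \ref{l.exchange} shows that the sign of $D(0,\cdot)$ decides stability, except in the borderline case in which this function is non-negative and has a positive zero. The same lemma with $k=0$ shows that there is no unstable planar mode. Thus the instability cannot be seen in the one-dimensional problem. Near the interface, and for small periodic perturbations, the picture proposed in \cite{DV2} is correct in three dimensions above the threshold and fails below it. Our results do not answer the following questions.

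\begin{problem}
Describe the long time behavior below the threshold. In particular, decide whether the non-planar waves are stable, and whether they continue to waves of large amplitude.
\end{problem}

\begin{problem}
Locate the zeros of $D$ when $T_M^3/(1+c)$ is not small. Theorem \ref{thm.criterion} applies in this range, but we do not know whether oscillatory instabilities occur.
\end{problem}

\begin{problem}
Extend the stability result to perturbations which are not periodic in $x'$. In that case there is no spectral gap.
\end{problem}

\end{document}
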